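\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rc}{\mathcal{R}}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal Pricing of Information without Monotone Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells information to a buyer who chooses between an active and a passive action, and whose payoff is affine in his private type. Liu, Shen and Xu (2021) found an optimal mechanism when the payoff increases with the type in every state. We characterize all optimal mechanisms without this assumption, for every type distribution with bounded support. The new difficulty is that a buyer may purchase another type's recommendation and do the opposite. Threshold experiments remain optimal, and the threshold is an ironed virtual value that accounts for such reversals. Under two inequalities on payoffs, the threshold has a closed form as a median of virtual values. These inequalities are necessary and sufficient for the resulting mechanism to be optimal for every distribution. For a class of densities containing the uniform one, seven constants determine the threshold for every payoff. With neither restriction, the optimal menu can be arbitrarily large even with two states.
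\end{abstract}

\section{Introduction}

Buyers of the same information often disagree about what counts as good news. Consider a firm that can hedge its currency exposure for a fixed fee. The hedge pays $v(q,t)=qt-1$, where $q$ is the coming move of the exchange rate and $t$ is the firm's privately known exposure. The exposure is positive for some firms and negative for others. A forecaster who observes $q$ would like to know which reports to offer, and at what prices.

\citet{LSX} solve this kind of problem when the payoff of the active action is affine and \emph{non-decreasing} in $t$ in every state. Their optimal mechanism tells each type whether the state passes a threshold, which is set by a lower, upper or mixed virtual value. Their extension to convex payoffs also requires monotonicity, so neither result covers the hedging example.

Monotonicity has two roles in their argument. It confines the relevant participation constraints to the two extreme types. It also ensures that nobody gains by buying a recommendation and \emph{reversing} it. Both properties fail in the example. Firms with no exposure value information least, and a report meant for an exporter is useful to an importer who reads it backwards. The seller therefore faces a continuum of incentive constraints between distant types.

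\subsection*{Main Result}

We allow any payoff $v(q,t)=\alpha(q)t+\beta(q)$, with no restriction on the sign of $\alpha$. The type distribution may have atoms and gaps. Theorem~\ref{thm:general} characterizes the optimal mechanisms among all sequential mechanisms. Each type $t$ is told which action a \emph{virtual type} $\phi^+(t)$ would take. The virtual type is obtained by ironing from two measures, one on participation constraints and one on reversal constraints, which minimize an explicit convex functional.

We then ask when these measures reduce to a few constants. Theorem~\ref{thm:median} gives a closed form with one constant and identifies exactly the payoffs for which it is valid \emph{for every distribution}. Monotone payoffs qualify, and for them the formula becomes the three cases of \citet[Theorem~1]{LSX}. Theorem~\ref{thm:atoms} gives a class of densities for which seven constants suffice \emph{for every payoff}.

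Outside these two classes we have no explicit formula for the minimizing measures. Proposition~\ref{prop:menu} shows that the solution is then inherently more complex: with two states and two actions, all optimal menus can be arbitrarily large. Still, reversals cost the seller at most half of her revenue, and this bound is tight (Proposition~\ref{prop:half}).

\subsection*{Related Works}

\textbf{Selling information.} The closest work is \citet{LSX}, from whom we take the model and the mixed virtual value. \citet{ES} obtain a related threshold structure when actions are contractible. \citet{BBS} let the type be a belief and solve the case of binary states and actions, as well as that of binary types. \citet{BKP} introduce the sequential mechanisms we use. They and \citet{CV} compute optimal menus for finite instances. \citet{BCVZ} apply duality to binary states and show that menus can grow with the number of actions, whereas Proposition~\ref{prop:menu} needs only two actions.

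Among recent papers, \citet{Yang} treats private decision problems that are ordered by their value for information. \citet{KSY} characterize when a posted price is optimal, assuming that all types agree on the best action in each state. We impose neither restriction. \citet{HZZ} study double deviations and duality when the buyer's type is itself an experiment.

\textbf{Screening and duality.} Our proofs use several known tools: ironing \citep{Myerson}, multiplier measures for type-dependent outside options \citep{Jullien}, and pricing increment by increment \citep{Wilson}. Without reversals, our problem is close to selling additive goods to types on a line, studied by \citet{PY}. The passage from multipliers to virtual values follows \citet{CDW}; see \citet{DDT} for strong duality with a continuum of types. Choosing the dual solution first in order to force a large menu is an idea of \citet{DGSSW}.

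\section{Model and Problem Formulation}

\subsection{The Setup}

The buyer (he) gets $0$ from the passive action and
\[
v(q,t)=\alpha(q)\,t+\beta(q)
\]
from the active action. The seller (she) observes the state $q$, drawn from a probability space on which $\alpha$ and $\beta$ are integrable. We write $\Ex$ for expectation over $q$. The type $t$ is independent of $q$. Its distribution $F$ is arbitrary, with smallest and largest support points $t_1<t_2$, and $T=[t_1,t_2]$. We use $F$ for both the measure and its distribution function. Let
\[
v(t)=\Ex\, v(q,t),\qquad e(t)=\Ex[v(q,t)^+]-v(t)^+,\qquad \underline e=\min_{t\in T}e(t),
\]
so that $e(t)$ is the value of full information. After exchanging the names of the actions if necessary, $\Ex\alpha\ge0$. We take $\alpha$ and $\beta$ to be linearly independent.\footnote{Otherwise $v(q,t)=\xi(q)\chi(t)$, and every experiment is worth $|\chi(t)|$ times a type-independent number. This is the sale of a single good, so a posted price for full information is optimal \citep{Myerson}.}

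\subsection{Mechanism Space and Reversal Constraints}

A \emph{sequential mechanism} is a finite extensive-form game in which the seller commits to state-dependent messages and to transfers, and the buyer may quit at any time. The buyer acts afterwards, and his action is not contractible. Ties are broken in the seller's favor. Let $\Rev^*$ be the supremum of revenue over these mechanisms.

Given such a mechanism, let $\pi(q,t)$ be the probability that type $t$ ends up active in state $q$. Let $p(t)$ be his expected payment, assumed measurable, and let $U(t)=\Ex[\pi(q,t)v(q,t)]-p(t)$. A type $r$ can stay out, copy type $t$, or copy type $t$ and flip the final action. By independence, copying costs him $p(t)$ in expectation. Hence, for all $r,t\in T$,
\begin{align}
U(r)&\ge v(r)^+, \tag{IR}\label{IR}\\
U(r)&\ge \Ex[\pi(q,t)\,v(q,r)]-p(t), \tag{IC}\label{IC}\\
U(r)&\ge \Ex[(1-\pi(q,t))\,v(q,r)]-p(t). \tag{REV}\label{REV}
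\end{align}
We call $t$ the \emph{target} of the reversal constraint \eqref{REV}. The pair $(\pi,p)$ is a \emph{feasible mechanism} if it satisfies these constraints and $p\ge0$. It is then implemented in one round, by charging $p(t)$ and recommending the active action with probability $\pi(q,t)$. Indeed, a buyer can only obey, reverse or ignore a recommendation, and ignoring it is no better than staying out.

\subsection{A One-Dimensional Formulation}

Subtract $v(q,t)/2$ from the payoff of both actions. Put $\ell(t)=v(t)/2=at+b$, where $a\ge0$, and $u=U-\ell$. An experiment $\pi$ matters only through its \emph{slope} and \emph{intercept},
\[
(y,z)=\Ex\big[(\pi(q)-\tfrac12)\,(\alpha(q),\beta(q))\big].
\]
Obeying it is now worth $ty+z$, reversing it is worth $-(ty+z)$, and staying out is worth $|\ell(t)|$.

The set $K$ of all pairs $(y,z)$ is convex and symmetric about the origin. It is compact, as the image of a weak$^*$ compact set, and it contains $\pm(a,b)$. Its slopes fill $[-M,M]$, where $M=\Ex|\alpha|/2$. Let $B(x)=\max\{z:(x,z)\in K\}$, and fix an experiment $\pi^x$ with pair $(x,B(x))$. The function $B$ is concave and continuous, and $B(x)+B(-x)\ge0$. Linear independence gives $B(0)>0$. Let $s(x)$ be the right derivative of $-B$, with $s(\pm M)=\pm\infty$. It is non-decreasing and integrable. Finally, let
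\[
W(\theta)=\tfrac12\Ex|v(q,\theta)|=\max_{x}\,\{\theta x+B(x)\},\qquad\text{so that } e=W-|\ell|.
\]
If $x=\kappa a$ with $|\kappa|\le1$, then $B(x)\ge\kappa b$. Hence small slopes are never worth reversing:
\begin{equation}\label{eq:middle}
-(rx+B(x))\le|\ell(r)|\qquad\text{for all $r$ and all $|x|\le a$.}
\end{equation}
The monotone case $\alpha\ge0$ is exactly the case $a=M$.

Let $\Y$ be the set of non-decreasing functions $y:T\to[-M,M]$. A \emph{plan} $(y,u)$ consists of $y\in\Y$ and a function $u(t)=u(t_1)+\int_{t_1}^ty$. Its payments are $p(t)=ty(t)+B(y(t))-u(t)$. Consider the following program over plans:
\begin{equation}\label{P}\tag{P}
\begin{array}{lll}
\text{maximize}&\int p\dd F\\[2pt]
\text{subject to}&u(t)\ge|\ell(t)|,&t\in T,\\[2pt]
&\sigma(r,t):=u(r)-u(t)+(r+t)y(t)+2B(y(t))\ge0,\quad&r,t\in T.
\end{array}
\end{equation}

\begin{lemma}[\textbf{Reduction}]\label{lem:reduce}
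The value of \eqref{P} is $\Rev^*$. Moreover, suppose a plan has $u\ge|\ell|$, and has $\sigma(r,t)\ge0$ whenever $p(t)\ge0$. Then some feasible mechanism sells $\pi^{y(t)}$ at price $p(t)$ to every type with $p(t)\ge0$.
\end{lemma}

\begin{proof}
In any mechanism, \eqref{IC} reads $u(r)\ge u(t)+(r-t)y(t)$. This is equivalent to $y\in\Y$ and $u(t)=u(t_1)+\int_{t_1}^t y$. The slack of \eqref{REV} is $u(r)-u(t)+(r+t)y(t)+2z(t)$. Raise $z(t)$ to $B(y(t))$ and raise $p(t)$ by the same amount. This preserves $u$ and weakly increases the slack, so $\Rev^*$ is at most the value of \eqref{P}.

Now take a plan as in the statement. Collect the priced pairs $(\pm(y(t),B(y(t))),\,p(t))$ with $p(t)\ge0$ and the free pairs $(\pm(a,b),0)$, and take the closure. This is a compact menu that is closed under reversal. Every type with $p(t)\ge0$ finds his own entry best. Give each other type a most expensive entry among his best ones. The result is feasible and earns at least $\int p^+\dd F$, which also proves the reverse inequality.
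\end{proof}

\section{The Optimal Mechanism}

\begin{definition}[\textbf{Threshold Mechanisms}]
An experiment has \emph{threshold} $\theta$ if, almost surely, it recommends the active action when $v(q,\theta)>0$ and the passive action when $v(q,\theta)<0$. Equivalently, $\theta y+z=W(\theta)$. A mechanism has threshold function $\theta(\cdot)$ if $\pi(\cdot,t)$ has threshold $\theta(t)$ for $F$-almost every $t$.
\end{definition}

For $\alpha\ge0$ this is the notion of \citet{LSX}, with the opposite sign convention for $\theta$.

\begin{definition}[\textbf{Virtual Values with Reversal}]
A \emph{multiplier} is a pair $(\lambda,\gamma)$, where $\lambda$ is a probability measure on $T$ and $\gamma$ is a finite non-negative measure on pairs $(r,t)\in T^2$, with marginals $\gamma_1$ and $\gamma_2$. Put $C(t)=(\lambda+\gamma_1-\gamma_2)([t_1,t])$ and
\[
\nu=F+2\gamma_2,\qquad
\eta(A)=\int_At\dd F+\int_{T\times A}(r+t)\dd\gamma+\int_A\big(F(t)-C(t)\big)\dd t .
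\]
\end{definition}

The virtual value is the ratio of $\eta$ to $\nu$. Suppose that $F$ and $\gamma_2$ have densities $f$ and $g$, and that $\gamma$ pairs each target $t$ with one type $r(t)$. The ratio is then the average of $t-\frac{C(t)-F(t)}{f(t)}$ and the midpoint $\frac{t+r(t)}2$, with weights $f(t)$ and $2g(t)$. So the threat of reversal pulls a type's threshold toward the midpoint between him and the type who would reverse him.

\textbf{Ironing.} An \emph{initial interval} is a set $I=[t_1,\tau)$ or $I=[t_1,\tau]$ with $\tau=\tau_I\in T$. For real $s$, let $\underline I(s)$ and $\overline I(s)$ be the smallest and largest initial intervals that minimize $\eta(I)-s\nu(I)$. The \emph{ironed virtual value} is
\[
\phi^+(t)=\inf\{s:t\in\overline I(s)\}.
\]
This is Myerson's convex hull construction, written so that no densities are needed. For $\gamma=0$ and $\lambda=c\delta_{t_1}+(1-c)\delta_{t_2}$ we write $\underline I_c$, $\overline I_c$ and $\phi_c^+$. When $F$ has a density, $\phi_c^+$ is the ironed mixed virtual value $t-\frac{c-F(t)}{f(t)}$. The following lemma is proved in Appendix~\ref{app:iron}.

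\begin{lemma}[\textbf{Properties of Ironing}]\label{lem:iron}
Fix a multiplier.
\begin{enumerate}
\item $\underline I(s)$ and $\overline I(s)$ exist and increase with $s$, and $\nu(\overline I(s)\setminus\underline I(s'))=0$ for $s<s'$. The sets $\underline I_c(s)$ and $\overline I_c(s)$ also increase with $c$, so $\phi_1^+\le\phi_c^+\le\phi_0^+$.
\item $\phi^+$ is $\nu$-integrable, and $\int y\dd\eta\le\int y\phi^+\dd\nu$ for all $y\in\Y$.
\item The maximum of $\int y\dd\eta+\int B(y)\dd\nu$ over $\Y$ is $\int W(\phi^+)\dd\nu$. If $y$ attains it, then $\{y\le x\}$ minimizes $\eta(I)-s(x)\nu(I)$ for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{theorem}[\textbf{Characterization of All Optimal Mechanisms}]\label{thm:general}
For every affine payoff and every $F$, some feasible mechanism earns $\Rev^*$, and
\[
\Rev^*=\min_{(\lambda,\gamma)}D(\lambda,\gamma),\qquad D(\lambda,\gamma)=\int W(\phi^+)\dd\nu-\int|\ell|\dd\lambda .
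\]
The functional $D$ is convex, and it has a minimizer in which $\lambda$ is supported on at most two points. Fix any minimizer. A feasible mechanism, with slopes $y(t)$, is optimal if and only if:
\begin{enumerate}
\item $\pi(\cdot,t)$ has threshold $\phi^+(t)$ for $\nu$-almost every $t$;
\item ironing loses nothing, that is, $\int y\dd\eta=\int y\phi^+\dd\nu$;
\item \eqref{IR} binds $\lambda$-almost everywhere and \eqref{REV} binds $\gamma$-almost everywhere.
\end{enumerate}
In particular, every optimal mechanism has threshold function $\phi^+$. Its payments are
\begin{equation}\label{eq:pay}
p(t)=\Ex[\pi(q,t)v(q,t)]-\int_{t_1}^t\Ex[\pi(q,r)\alpha(q)]\dd r-U(t_1),
\end{equation}
where $U(t_1)$ is the least constant for which \eqref{IR} holds.
\end{theorem}

We turn to the closed form. Let $\pi_L$ and $\pi_H$ be the limits of the ideal recommendation $\mathbf 1\{v(q,t)>0\}$ as $t\downarrow t_1$ and $t\uparrow t_2$. Our \emph{no-reversal condition} says that neither extreme type would pay more than $\underline e$ to reverse the other's ideal recommendation:
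\begin{equation}\label{NR}\tag{NR}
\Ex[(1-\pi_H)v(q,t_1)]-v(t_1)^+\le\underline e,\qquad
\Ex[(1-\pi_L)v(q,t_2)]-v(t_2)^+\le\underline e .
\end{equation}
It depends on $F$ only through $T$. For $c\in[0,1]$, let $c(x)$ equal $0$ for $x<-a$, equal $c$ for $-a\le x<a$, and equal $1$ for $x\ge a$. Define
\begin{align*}
R_c(s)&=\max_I\,(\tau_I-s)\,(c-F(I)),\\
\Rc(c)&=c\,[B(-a)+b]+(1-c)\,[B(a)-b]+\int_{-M}^MR_{c(x)}(s(x))\dd x,
\end{align*}
where $I$ ranges over initial intervals. The function $\Rc$ is convex. Let $\Rc^*$ be its minimum on $[0,1]$.

\begin{theorem}[\textbf{The Closed Form and Its Exact Range}]\label{thm:median}
\quad
\begin{enumerate}
\item Suppose \eqref{NR} holds. Take any $F$, and let $c$ minimize $\Rc$. Then $\Rev^*=\Rc^*$, and there is an optimal mechanism with payments \eqref{eq:pay} and threshold function
\begin{equation}\label{eq:median}
\theta^*(t)=\med\Big\{\phi_1^+(t),\ \med\{s(-a),\,\phi_c^+(t),\,s(a)\},\ \phi_0^+(t)\Big\},
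\end{equation}
where $\med$ denotes the median of three numbers.
\item If \eqref{NR} fails, then $\Rev^*<\Rc^*$ for some $F$ with a smooth positive density on $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\alpha\ge0$, then $v(q,t_1)\le0$ where $\pi_H=0$, and $v(q,t_2)\ge0$ where $\pi_L=1$. So both left sides in \eqref{NR} are non-positive. Also $s(\pm a)=\pm\infty$, so $\theta^*=\phi_c^+$. The cases $c=1$, $c=0$ and $0<c<1$ are the three mechanisms of \citet[Theorem~1]{LSX}. If $\alpha$ changes sign, then $s(-a)$ and $s(a)$ are finite. They minimize $\Ex[v(q,\cdot)^+]$ and $\Ex[v(q,\cdot)^-]$, respectively.
\end{remark}

When \eqref{NR} fails, a condition on the density leaves only two reversal constraints to be priced. It has the same form as the two-good condition of \citet{MM}.

\begin{theorem}[\textbf{Finitely Many Constants for Every Payoff}]\label{thm:atoms}
Suppose $F$ has a positive $C^1$ density on $T$ with
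\begin{equation}\label{eq:MM}
3f(t)+(t-r)f'(t)\ge0\qquad\text{for all }r,t\in T.
\end{equation}
Then, for every affine payoff, $D$ has a minimizer in which $\lambda$ is supported on at most two points and $\gamma=m_1\delta_{(r_1,t_1)}+m_2\delta_{(r_2,t_2)}$ for some $m_1,m_2\ge0$ and $r_1,r_2\in T$.
\end{theorem}

Condition \eqref{eq:MM} holds whenever $|f'|/f\le3/(t_2-t_1)$. The optimal threshold is then found by ironing $t-\frac{C(t)-F(t)}{f(t)}$, where $C$ is a step function with at most four interior steps, together with a mass $2m_i$ of value $\frac{r_i+t_i}2$ at each endpoint $t_i$.

\subsection{An Example}

Return to the hedge $v(q,t)=qt-1$, with $q$ uniform on $[-1,1]$ and $T=[-L,L]$ for $L>1$. Here $a=0$, $s(0)=1$ and $\underline e=0$. Both left sides in \eqref{NR} equal $(L-3)(L+1)/(4L)$. So the closed form is valid for every distribution exactly when $L\le3$.

For $F$ uniform on $[-3,3]$ we get $\theta^*(t)=\med\{2t-3,\,1,\,2t+3\}$. Firms with $|t|\le2$ buy nothing. For the others, put $k=1/(2|t|-3)$. A firm with $t>2$ learns whether $q>k$, and a firm with $t<-2$ learns whether $q<-k$. By \eqref{eq:pay}, each pays $(1-k)(1+3k)/8$.

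\subsection{The Cost of Reversal}

With $n$ states, the mechanism constructed for Theorem~\ref{thm:median} has at most $n+4$ entries. No such bound holds in general.

\begin{proposition}\label{prop:menu}
Let $q=\pm1$ with equal probability and $v(q,t)=2(qt-1)$. For every $N\ge2$ there is a distribution on $N+1$ types for which every optimal mechanism sells $N+1$ different experiments at $N+1$ different prices, and has at least $N$ binding reversal constraints.
\end{proposition}

We show below that $\Rc^*$ is always the value of \eqref{P} without its reversal constraints. It is thus the revenue of a seller who could make her recommendations binding.

\begin{proposition}\label{prop:half}
For every affine payoff and every $F$, we have $\frac12\Rc^*\le\Rev^*\le\Rc^*$. The constant $\frac12$ cannot be improved.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:cost}.

\section{Proof of the Main Theorems}

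We first derive two expressions for revenue. One integrates over types and leads to Theorem~\ref{thm:general}. The other integrates over slopes and leads to Theorem~\ref{thm:median}. Theorem~\ref{thm:atoms} uses both viewpoints.

\subsection{Two Revenue Identities}

Fix a multiplier. The measure $\lambda+\gamma_1-\gamma_2-F$ has total mass zero, so integration by parts shows that its integral against $u$ is $\int y(t)(F(t)-C(t))\dd t$. Substituting $p=ty+z-u$, any mechanism satisfying \eqref{IC} has
\begin{equation}\label{eq:lag}
\int p\dd F+\int(u-|\ell|)\dd\lambda+\int(\text{slack of REV})\dd\gamma
=\int y\dd\eta+\int z\dd\nu-\int|\ell|\dd\lambda .
\end{equation}
For a plan we have $z=B(y)$, and we denote this quantity by $\mathcal L(y;\lambda,\gamma)$. By Lemma~\ref{lem:iron},
\begin{equation}\label{eq:D}
D(\lambda,\gamma)=\max_{y\in\Y}\mathcal L(y;\lambda,\gamma).
\end{equation}

For the second identity, attach to a plan the convex function $w(x)=\max_{t\in T}\{tx-u(t)\}$ and the \emph{tariff} $P=B+w$. Let $I(x)$ be an initial interval with $\{y<x\}\subseteq I(x)\subseteq\{y\le x\}$, and let $\tau(x)$ be its right endpoint.

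\begin{lemma}[\textbf{Tariffs}]\label{lem:tariff}
We have $p(t)=P(y(t))$, and almost everywhere $w'=\tau$ and $P'=\tau-s$. The constraint $u\ge|\ell|$ is equivalent to
\begin{equation}\label{eq:caps}
P(a')\le B(a')-b'\qquad\text{for both }(a',b')=\pm(a,b).
\end{equation}
For every $c\in[0,1]$,
\begin{equation}\label{eq:profile}
\int p\dd F=cP(-a)+(1-c)P(a)+\int_{-M}^M(\tau(x)-s(x))\big(c(x)-F(I(x))\big)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Since $u'=y$ is non-decreasing, the maximum defining $w(x)$ is attained at $\tau(x)$, and also at any $t$ with $y(t)=x$. This gives the first claims. Condition \eqref{eq:caps} says $w(a')\le-b'$, that is, $u(t)\ge a't+b'$ for all $t$. Finally, for any $x^\circ$,
\[
P(y(t))=P(x^\circ)+\int_{-M}^MP'(x)\big(\mathbf 1\{x\ge x^\circ\}-\mathbf 1\{t\in I(x)\}\big)\dd x.
\]
Integrate over $t$, and average $x^\circ=-a$ and $x^\circ=a$ with weights $c$ and $1-c$.
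\end{proof}

\subsection{Deriving the Optimal Mechanism}

\begin{lemma}[\textbf{Multipliers Exist}]\label{lem:mult}
Let $S=T$ or $S=\{t_1,t_2\}$, and keep in \eqref{P} only the reversal constraints with target in $S$. The resulting program attains its value $V$. Moreover, $D(\lambda,\gamma)=V$ for some multiplier with $\gamma$ supported on $T\times S$ and $\lambda$ supported on at most two points.
\end{lemma}

\begin{proof}
Let $T_1\subseteq T_2\subseteq\cdots$ be finite sets that contain $t_1,t_2$ and have dense union in $T$. Let $V_n\ge V$ be the value when we impose only the constraints with $r,t\in T_n$. It is finite because $u(t_1)\ge0$.

We use the Lagrange multiplier theorem \citep[Section~8.3]{Luenberger}: a concave program on a convex set, with finite value and finitely many concave inequality constraints that can all hold strictly, has non-negative multipliers for which the supremum of the Lagrangian equals the value. Here the plan with $y=0$ and a large constant $u$ is strictly feasible, since $\sigma=2B(0)>0$. We obtain finitely supported $\lambda_n,\gamma_n$. As $u(t_1)$ is unrestricted, $\lambda_n$ has mass one. Thus $\sup_y\mathcal L(y;\lambda_n,\gamma_n)=V_n$.

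Next we show that $V_n\downarrow V$. Take plans feasible for the $n$th program and within $1/n$ of $V_n$. Their constants $u(t_1)$ are bounded. By Helly's selection theorem, a subsequence converges pointwise to a plan $(y,u)$, whose revenue is $\lim V_n$. By continuity, $u\ge|\ell|$, and $\sigma(r,t)\ge0$ for all $r\in T$ and $t\in S\cap\bigcup_nT_n$. Any other $t\in S$ is interior, and one-sided limits give the inequality with $y(t-)$ or $y(t+)$ in place of $y(t)$. As $\sigma$ is concave in $y(t)$, it holds for $y(t)$ too. So the limit plan is feasible and optimal, and $\lim V_n=V$.

The masses of $\gamma_n$ are bounded, because
\[
V_1\ge\mathcal L(0;\lambda_n,\gamma_n)\ge B(0)\big(1+2\gamma_n(T^2)\big)-\max_T|\ell|.
\]
Let $(\lambda,\gamma)$ be a weak limit point. If $y\in\Y$ is continuous, so are the integrands on the left of \eqref{eq:lag}, and hence $\mathcal L(y;\lambda,\gamma)\le V$. Every $y\in\Y$ is a pointwise limit of continuous members of $\Y$: interpolate linearly on increasing finite sets whose union is dense and contains the endpoints and all discontinuities. Dominated convergence and \eqref{eq:D} give $D(\lambda,\gamma)\le V$.

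Finally, $u-|\ell|$ is convex on each of the intervals $\{\ell<0\}$ and $\{\ell\ge0\}$. Moving the mass of $\lambda$ on each of them to its barycenter weakly lowers $\mathcal L$ for every $y$. The opposite inequality $D\ge V$ follows from \eqref{eq:lag} at the optimal plan.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:lag}, every feasible mechanism and every multiplier satisfy
\begin{align*}
D(\lambda,\gamma)-\int p\dd F={}&\int\big[W(\phi^+)-\phi^+y-z\big]\dd\nu+\Big[\int y\phi^+\dd\nu-\int y\dd\eta\Big]\\
&+\int(u-|\ell|)\dd\lambda+\int(\text{slack of REV})\dd\gamma .
\end{align*}
All four terms are non-negative, the second by Lemma~\ref{lem:iron}. By Lemmas~\ref{lem:reduce} and~\ref{lem:mult}, some feasible mechanism earns $\Rev^*$ and some multiplier of the stated form has $D=\Rev^*$. At a minimizer, a feasible mechanism is therefore optimal exactly when all four terms vanish. These are conditions 1--3. Since $\nu\ge F$, the threshold function is $\phi^+$. Formula \eqref{eq:pay} is the envelope formula for $U$, and its constant is minimal because \eqref{IR} binds somewhere. By \eqref{eq:D}, $D$ is a maximum of affine functionals and hence convex.
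\end{proof}

\subsection{Deriving the Closed Form}

We first solve the problem without reversal constraints. Replacing $v(q,t)$ by $-v(q,-t)$ exchanges low and high types, slopes $x$ and $-x$, and weights $c$ and $1-c$. We refer to this as \emph{symmetry}.

\begin{lemma}[\textbf{The Median Plan}]\label{lem:relaxed}
Without reversal constraints, \eqref{P} has value $\Rc^*$. The value is attained by a plan in which $\pi^{y(t)}$ has threshold \eqref{eq:median} for $F$-almost every $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:caps} and \eqref{eq:profile}, the value is at most $\Rc^*$. Let $c$ minimize $\Rc$. For the multiplier defining $\phi_c^+$, integration by parts gives
\begin{equation}\label{eq:etac}
\eta(I)-sF(I)=c\,(t_1-s)-(\tau_I-s)(c-F(I)).
\end{equation}
So $\underline I_c(s)$ and $\overline I_c(s)$ are the smallest and largest maximizers in $R_c(s)$. For a parameter $x_0\in[-a,a]$, set
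\[
I(x)=\begin{cases}\underline I_{c(x)}(s(x)),&x<x_0,\\ \overline I_{c(x)}(s(x)),&x\ge x_0,\end{cases}
\qquad y(t)=\inf\{x\in(-M,M):t\in I(x)\},
\]
with $\inf\emptyset=M$. By Lemma~\ref{lem:iron}, $I(x)$ increases with $x$. Hence $y\in\Y$ and $\{y<x\}\subseteq I(x)\subseteq\{y\le x\}$. Choose the least $u(t_1)$ for which \eqref{eq:caps} holds.

The slack of \eqref{eq:caps} for $-(a,b)$ minus its slack for $(a,b)$ is $\Delta=2b+\int_{-a}^a\tau(x)\dd x$, which is continuous in $x_0$. Now $R_c(s)$ is a maximum of affine functions of $c$, indexed by the compact set of pairs $(\tau_I,F(I))$. Its left and right derivatives in $c$ are $\tau_I-s$ at the smallest and largest maximizer. Thus the left and right derivatives of $\Rc$ at $c$ are the values of $\Delta$ for $x_0=a$ and $x_0=-a$. Since $c$ is a minimizer, we can choose $x_0$ so that $\Delta=0$ if $0<c<1$, $\Delta\le0$ if $c=1$, and $\Delta\ge0$ if $c=0$. Then
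\begin{equation}\label{eq:bind}
P(-a)=B(-a)+b\ \text{ if }c>0,\qquad P(a)=B(a)-b\ \text{ if }c<1.
\end{equation}
By \eqref{eq:profile}, this \emph{median plan} earns $\Rc^*$.

It remains to identify the threshold. If $x>y(t)$, then $t\in I(x)$, so $s(x)\ge\phi^+_{c(x)}(t)$. This implies $s(x)\ge\theta^*(t)$ in each of the three ranges of $x$, because
\[
\theta^*\le\phi_0^+,\qquad\theta^*\le\max\{\phi_c^+,s(-a)\},\qquad\theta^*\le\max\{\phi_1^+,s(a)\}.
\]
Discard the $F$-null sets $\overline I_{c'}(s)\setminus\underline I_{c'}(s')$ for $c'\in\{0,c,1\}$ and rational $s<s'$. For the remaining types, $x<y(t)$ implies $s(x)\le\phi^+_{c(x)}(t)$, and in the same way $s(x)\le\theta^*(t)$. So $y(t)$ maximizes $\theta^*(t)x+B(x)$, as required.
\end{proof}

The median plan uses only the slopes $\pm M$, $\pm a$, $x_0$ and points at which $s$ is not locally constant. This gives the bound of $n+4$ entries for $n$ states.

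Let $x_H=W'(t_2-)$ be the smallest maximizer of $t_2x+B(x)$. Then $\pi_H$ has pair $(x_H,B(x_H))$, and $s<t_2$ to the left of $x_H$ while $s\ge t_2$ to its right. If $s\ge t_2$, then $\overline I_1(s)=T$. If $s<t_2$, then $R_1(s)>0$, because $t_2$ is in the support of $F$. Hence the median plan satisfies
\begin{equation}\label{eq:range}
y(t_2)\le\max\{a,x_H\},\qquad \tau(x)>s(x)\ \text{ whenever $c(x)=1$ and $x<x_H$.}
\end{equation}
Define
\[
h(x)=-(t_1x+B(x))-|\ell(t_1)|,\qquad\text{so that }h'=s-t_1 .
\]
The first inequality in \eqref{NR} says that $h(x_H)\le\underline e$.

\begin{proof}[Proof of Theorem~\ref{thm:median}, Part 1]
We check that the median plan satisfies the hypothesis of Lemma~\ref{lem:reduce}. That lemma then gives a feasible mechanism earning at least $\int p^+\dd F\ge\Rc^*\ge\Rev^*$. So this mechanism is optimal, $p\ge0$ almost surely, and the mechanism agrees with the plan almost surely.

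Fix a target with slope $x=y(t)$ and price $P(x)\ge0$. As $u\ge|\ell|$, it suffices to show that
\begin{equation}\label{eq:goal}
-(rx+B(x))-|\ell(r)|\le P(x)\qquad\text{for all }r\in T.
\end{equation}
For $|x|\le a$ this follows from \eqref{eq:middle}. By symmetry and \eqref{eq:range}, we may assume $a<x\le x_H$. The left side of \eqref{eq:goal} then decreases in $r$, so it is at most $h(x)$. We may assume $h(x)>0$. Since $h(a)\le0$, some $x_1\in(a,x)$ has $s(x_1)>t_1$. So $h$ increases beyond $x_1$, and $h(x)\le h(x_H)\le\underline e$.

It remains to show that $P(x)\ge\underline e$. Take $(a',b')=(a,b)$ if $c<1$, and $(a',b')=-(a,b)$ if $c=1$. By \eqref{eq:bind}, $P(a')=B(a')-b'$. On $(a',x)$ we have $c(\cdot)=1$, so $\tau>s$ and $P$ increases. Put $\theta=\max\{t_1,s(a')\}$. Then $\theta\in T$, and $\tau\ge\theta$ on $(a',x)$. As $s(a')\le\theta\le s(x_1)$, some $x'\in[a',x_1]$ has $\theta x'+B(x')=W(\theta)$. Therefore
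\[
P(x)\ge P(x')\ge B(a')-b'+\int_{a'}^{x'}(\theta-s(\xi))\dd\xi=W(\theta)-(a'\theta+b')\ge e(\theta)\ge\underline e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}, Part 2]
By symmetry, suppose $h(x_H)>\underline e\ge0$. Then $x_H>a$. Indeed, \eqref{eq:middle} excludes $|x_H|\le a$, and $x_H<0$ would give $h(x_H)\le(t_2-t_1)x_H-W(t_2)\le0$.

Let $F_n$ have density $f_n$ proportional to $\exp(-nt)$ on $T$, so that $(1-F_n)/f_n\le1/n$. Suppose that $\Rev^*=\Rc^*$ for infinitely many $n$. For such $n$, let $(y,u)$ solve \eqref{P}. By \eqref{eq:caps} and \eqref{eq:profile}, $I(x)=\{y\le x\}$ attains $R_{c(x)}(s(x))$ for almost every $x$. We estimate the three parts of the constraint $\sigma(t_1,t_2)\ge0$.

\emph{The top slope.} For $x\in(a,x_H)$ we have $R_1(s(x))>0$, so $I(x)\ne T$ for almost all such $x$. Hence $y(t_2)\ge x_H$ and $h(y(t_2))\ge h(x_H)$.

\emph{The top price.} If $\tau(x)>t_1$, the first-order condition gives $\tau(x)-s(x)\le1/n$. So $P'\le(t_1-s)^++1/n$ almost everywhere. By \eqref{eq:caps}, for every $t\in T$ and both choices of $(a',b')$,
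\[
p(t_2)\le B(a')-b'+\int_{a'}^M(t-s(\xi))^+\dd\xi+\frac{2M}n\le W(t)-(a't+b')+\frac{2M}n .
\]
Thus $p(t_2)\le\underline e+2M/n$.

\emph{The bottom utility.} Since $F_n$ concentrates at $t_1$, posted prices for full information earn $e(t_1)-o(1)$. On the other hand, $p\le W-u$, and $W-u$ is $2M$-Lipschitz. So $\Rev^*\le W(t_1)-u(t_1)+o(1)$, and hence $u(t_1)\le|\ell(t_1)|+o(1)$.

Together these give
\[
\sigma(t_1,t_2)=u(t_1)-|\ell(t_1)|+p(t_2)-h(y(t_2))\le\underline e-h(x_H)+o(1).
\]
This is negative for large $n$, a contradiction.
\end{proof}

\subsection{Reducing to Two Reversal Constraints}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Apply Lemma~\ref{lem:mult} with $S=\{t_1,t_2\}$ to get an optimal plan $(y,u)$ and a multiplier. Since $\sigma(r,t)$ is convex in $r$, we may move the mass of $\gamma$ on each $T\times\{t_i\}$ to its barycenter and still have $D=V$. The multiplier now has the stated form. By \eqref{eq:lag}, $y$ maximizes $\mathcal L$, and the constraint at each atom binds. It suffices to prove that the plan satisfies all reversal constraints, for then $V=\Rev^*$.

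Put $\rho(x)=w(x)-w(-x)+2B(x)$, so that $\min_r\sigma(r,t)=\rho(y(t))$. We know that $\rho\ge0$ at $y(t_1)$ and $y(t_2)$. Suppose that $\rho<0$ somewhere between them, and let $J$ be a maximal open interval there on which $\rho<0$. Almost everywhere, $\rho'(x)=\tau(x)+\tau(-x)-2s(x)$, and by Lemma~\ref{lem:iron} the set $I(x)=\{y\le x\}$ minimizes $\eta(I)-s(x)\nu(I)$. Choose $x_1<x_2$ in $J$ with these two properties and with $\rho'(x_1)<0<\rho'(x_2)$. Write $\tau_i=\tau(x_i)$, $s_i=s(x_i)$ and $r=\tau(-x_1)\ge\tau(-x_2)$. Then
\begin{equation}\label{eq:cross}
\tau_1+r<2s_1\le2s_2<\tau_2+r .
\end{equation}

We claim that $C$ is constant on $(\tau_1,\tau_2)$. Otherwise $\lambda$ or $\gamma_1$ has an atom there, at which a constraint binds. The payoff line of that constraint touches $u$ from below at an interior point, so its slope $\xi$ lies in $[x_1,x_2]\subseteq J$. There are two cases.
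\begin{itemize}
\item The line is an outside option $a't+b'$. Then $w(\xi)=-b'$, $w(-\xi)\le b'$ and $B(\xi)\ge b'$, so $\rho(\xi)\ge0$.
\item The line is the reversed entry of $t_1$ or $t_2$. Then $\rho(-\xi)=0$, so $\rho(\xi)=2B(\xi)+2B(-\xi)\ge0$.
\end{itemize}
Both contradict $\xi\in J$, which proves the claim. Call the constant $C_0$.

Every initial interval between $I(x_1)$ and $I(x_2)$ contains $t_1$ but not $t_2$. Along these intervals, $\eta(I)-s\nu(I)$ has derivative $F(\tau)+(\tau-s)f(\tau)-C_0$ in the endpoint $\tau$. Minimality of $I(x_1)$ and $I(x_2)$ therefore gives
\[
F(\tau_1)+(\tau_1-s_1)f(\tau_1)\ \ge\ C_0\ \ge\ F(\tau_2)+(\tau_2-s_2)f(\tau_2).
\]
By \eqref{eq:cross} and $f>0$, the function $2F(t)+(t-r)f(t)$ is strictly larger at $\tau_1$ than at $\tau_2$. But its derivative is non-negative by \eqref{eq:MM}, a contradiction.
\end{proof}

\section{Generalizations}

\textbf{More general payoffs.} Only the payoff difference between the two actions matters, so both actions may depend on the state. Since Theorems~\ref{thm:general} and~\ref{thm:median} allow any $F$, they also cover $v(q,\omega)=\alpha(q)\chi(\omega)+\beta(q)$ for an abstract type $\omega$ and a bounded measurable index $\chi$. We do not treat payoffs outside this form, or more than two actions.

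\textbf{Correlated state and type.} Suppose that the payoff difference is $d(q)$ and that type $t\in[0,1]$ holds the belief $\mu_t=(1-t)\mu_0+t\mu_1$. Under the prior $G=(\mu_0+\mu_1)/2$, the affine payoff $v(q,t)=d(q)\frac{\mathrm d\mu_t}{\mathrm dG}(q)$ gives every experiment the same value. Its sign is weakly that of $d(q)$, so \eqref{NR} holds. Theorem~\ref{thm:median} thus gives an optimal menu of experiments with upfront prices, for any number of states. Under correlation, sequential mechanisms can earn more than such menus \citep{BKP}.

\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2012)]{BKP}
M.~Babaioff, R.~Kleinberg and R.~Paes Leme (2012). Optimal mechanisms for selling information. \emph{Proc.\ EC}. arXiv:1204.5519.

\bibitem[Bergemann et~al.(2018)]{BBS}
D.~Bergemann, A.~Bonatti and A.~Smolin (2018). The design and price of information. \emph{American Economic Review} 108, 1--48.

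\bibitem[Bergemann et~al.(2022)]{BCVZ}
D.~Bergemann, Y.~Cai, G.~Velegkas and M.~Zhao (2022). Is selling complete information (approximately) optimal? arXiv:2202.09013.

\bibitem[Cai et~al.(2016)]{CDW}
Y.~Cai, N.~Devanur and S.~M.~Weinberg (2016). A duality based unified approach to Bayesian mechanism design. \emph{Proc.\ STOC}.

\bibitem[Cai and Velegkas(2021)]{CV}
Y.~Cai and G.~Velegkas (2021). How to sell information optimally: an algorithmic study. \emph{Proc.\ ITCS}. arXiv:2011.14570.

\bibitem[Daskalakis et~al.(2017)]{DDT}
C.~Daskalakis, A.~Deckelbaum and C.~Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85, 735--767.

\bibitem[Devanur et~al.(2020)]{DGSSW}
N.~Devanur, K.~Goldner, R.~Saxena, A.~Schvartzman and S.~M.~Weinberg (2020). Optimal mechanism design for single-minded agents. arXiv:2002.06329.

\bibitem[Es\H{o} and Szentes(2007)]{ES}
P.~Es\H{o} and B.~Szentes (2007). The price of advice. \emph{RAND Journal of Economics} 38, 863--880.

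\bibitem[Huang et~al.(2026)]{HZZ}
J.~Huang, W.~Zhao and R.~Zhong (2026). Selling training data. arXiv:2611.29971.

\bibitem[Jullien(2000)]{Jullien}
B.~Jullien (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory} 93, 1--47.

\bibitem[Kuwahara et~al.(2026)]{KSY}
K.~Kuwahara, K.~Shimizu and A.~Yago (2026). When is posted pricing optimal for selling information? arXiv:2612.03040.

\bibitem[Liu et~al.(2021)]{LSX}
S.~Liu, W.~Shen and H.~Xu (2021). Optimal pricing of information. \emph{Proc.\ EC}; full version on arXiv.

\bibitem[Luenberger(1969)]{Luenberger}
D.~Luenberger (1969). \emph{Optimization by Vector Space Methods}. Wiley.

\bibitem[McAfee and McMillan(1988)]{MM}
R.~P.~McAfee and J.~McMillan (1988). Multidimensional incentive compatibility and mechanism design. \emph{Journal of Economic Theory} 46, 335--354.

\bibitem[Myerson(1981)]{Myerson}
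R.~Myerson (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Pernoud and Yang(2025)]{PY}
A.~Pernoud and F.~Yang (2025). Bundling against learning. Working paper.

\bibitem[Wilson(1993)]{Wilson}
R.~Wilson (1993). \emph{Nonlinear Pricing}. Oxford University Press.

\bibitem[Yang(2026)]{Yang}
F.~Yang (2026). Screening frontiers. arXiv:2602.20087.

\end{thebibliography}

\appendix

\section{Ironing: Proof of Lemma~\ref{lem:iron}}\label{app:iron}

\textbf{Part 1.} Initial intervals form a chain closed under unions and intersections, and $\eta$ and $\nu$ are continuous along monotone sequences. So $\Psi(s)=\min_I\{\eta(I)-s\nu(I)\}$ is attained, with a smallest and a largest minimizer. Let $I$ minimize at $s$ and $I'$ at $s'>s$, and suppose $I'\subset I$. For $A=I\setminus I'$ we have $\eta(A)-s\nu(A)\le0\le\eta(A)-s'\nu(A)$. So $\nu(A)=\eta(A)=0$, and both intervals minimize at both points. This proves the claims about $s$. Raising $c$ subtracts a multiple of Lebesgue measure from $\eta$, and the same exchange argument applies.

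\textbf{Part 2.} The function $\Psi$ is concave with supergradient $-\nu(\overline I(s))$, and $\{\phi^+<s\}\subseteq\overline I(s)\subseteq\{\phi^+\le s\}$. Hence $\Psi'(s)=-\nu(\phi^+\le s)$ almost everywhere.

As $s\to-\infty$, the bound $\Psi\le0$ forces $\nu(\overline I(s))\to0$. Since $t_1$ is in the support of $F$, the sets $\overline I(s)$ decrease to a $\nu$-null subset of $\{t_1\}$, on which $\eta$ also vanishes. Thus $0\ge\Psi(s)\ge\eta(\overline I(s))\to0$, and so
\begin{equation}\label{eq:Psi}
\Psi(s)=-\int(s-\phi^+)^+\dd\nu .
\end{equation}
The same argument for complements gives $\Psi(s)+s\nu(T)\to\eta(T)$ as $s\to\infty$. With \eqref{eq:Psi}, this shows that $\phi^+$ is integrable and $\int\phi^+\dd\nu=\eta(T)$.

If $0<\nu(I)<\nu(T)$, choose a real $s$ with $\phi^+\le s$ on $I$ and $\phi^+\ge s$ off $I$. Then
\[
\eta(I)\ge s\nu(I)+\Psi(s)=\int_I\phi^+\dd\nu .
\]
For the other initial intervals, $\eta(I)=\int_I\phi^+\dd\nu$. Writing $y=M-\int_{-M}^M\mathbf 1\{y\le x\}\dd x$ gives the claim.

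\textbf{Part 3.} We also have $B(y)=B(M)+\int_{-M}^Ms(x)\mathbf 1\{y\le x\}\dd x$. For $\{y<x\}\subseteq I(x)\subseteq\{y\le x\}$, it follows that
\begin{align*}
\int y\dd\eta+\int B(y)\dd\nu&=M\eta(T)+B(M)\nu(T)-\int_{-M}^M\big[\eta(I(x))-s(x)\nu(I(x))\big]\dd x\\
&\le M\eta(T)+B(M)\nu(T)-\int_{-M}^M\Psi(s(x))\dd x=\int W(\phi^+)\dd\nu .
\end{align*}
The last step uses \eqref{eq:Psi} and $W(\theta)=M\theta+B(M)+\int_{-M}^M(s(x)-\theta)^+\dd x$. Equality holds exactly when $I(x)$ is a minimizer at $s(x)$ for almost every $x$. This is achieved by $y(t)=\inf\{x:t\in\overline I(s(x))\}$, with $\inf\emptyset=M$. \qed

\section{The Cost of Reversal}\label{app:cost}

\subsection{Proof of Proposition~\ref{prop:menu}}

Here $\ell=-1$, $M=1$ and $B(x)=1-|x|$. For $0\le i\le N$, let $h_i=6(i+1)$, and take the types $\omega_i=(-1)^i(h_i+1)$. In a feasible mechanism, write $U_i=U(\omega_i)$, $p_i=p(\omega_i)$ and $k_i=(-1)^iy(\omega_i)\le1$. Since $z(\omega_i)\le1-k_i$, we have
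\begin{equation}\label{eq:chain}
p_i\le h_ik_i-U_i,\qquad U_{i+1}-U_i-8k_i+2\ge0,\qquad U_{i+2}-U_i-12k_i\ge0,\qquad U_0,U_1\ge0 .
\end{equation}
The second family comes from \eqref{REV} and the third from \eqref{IC}.

\textbf{The distribution.} Set $f_N=1$ and $g_N=m_N=m_{N-1}=0$. For $i=N,N-1,\dots,0$ in turn, define
\[
f_i=\frac{8g_i+12m_i}{h_i}\quad(\text{if }i<N),\qquad g_{i-1}=m_{i-2}=\frac{f_i+g_i+m_i}2 .
\]
All numbers defined by this recursion are positive. Give $\omega_i$ probability proportional to $f_i$.

Weight the first three families in \eqref{eq:chain} by $f_i$, $g_i$ and $m_i$. Weight $U_0\ge0$ by $g_{-1}+m_{-2}$ and $U_1\ge0$ by $m_{-1}$. In the sum, every $U_i$ and every $k_i$ with $i<N$ cancels, leaving
\[
\sum_{i=0}^Nf_ip_i\le h_Nk_N+2\sum_{i=0}^{N-1}g_i\le h_N+2\sum_{i=0}^{N-1}g_i .
\]
Equality holds exactly when $k_N=1$ and all of \eqref{eq:chain} is tight. Starting from $U_0=U_1=0$, these equations determine $k_0,U_2,k_1,U_3,\dots$ successively. Their unique solution is
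\[
U_i=6i-12(1-2^{-i}),\qquad k_i=1-\tfrac34\,2^{-i}\quad(i<N),\qquad k_N=1 .
\]
The prices are $p_i=18-(9i+33)2^{-i-1}$ for $i<N$, and $p_N=18-12\cdot2^{-N}$. They are positive and strictly increasing.

\textbf{Feasibility.} It remains to show that this solution, with $z(\omega_i)=1-k_i$, is feasible. Clearly $U_i\ge0$. Suppose $\omega_j$ buys entry $i$, and put $n=j-i$. If $n$ is even, reversing gives him a negative payoff, and obeying gives $U_i+6nk_i$. If $n$ is odd, obeying gives him a negative payoff, and reversing gives $U_i+6nk_i-2(1-k_i)$. For $i<N$, these payoffs are at most $U_j$ exactly when
\[
16(1-2^{-n})\le6n\quad(n\text{ even}),\qquad16(1-2^{-n})\le6n+2\quad(n\text{ odd}).
\]
Equality holds for $n=0,1,2$. For $n\ge3$ the right side exceeds $16$, and for $n<0$ the left side is at most $16n$. For $i=N$ we need $U_N-U_j\le6(N-j)$, which holds because $U_{i+1}-U_i<6$. Types outside the support choose any best option from the menu. \qed

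\subsection{Proof of Proposition~\ref{prop:half}}

The upper bound follows from Lemmas~\ref{lem:reduce} and~\ref{lem:relaxed}. For the lower bound, take the median plan and assume by symmetry that $P(a)\ge P(-a)$. By \eqref{eq:range} and symmetry, $\tau>s$ on $(a,y(t_2))$ and $\tau<s$ on $(y(t_1),-a)$.

Consider two menus of entries $(\pi^x,P(x))$ with $P(x)\ge0$. The upper menu has $x\in[-a,y(t_2)]$, and the lower menu has $x\in[y(t_1),-a]$. By the definition of $P$, obeying any entry gives type $t$ at most $u(t)$. So does ignoring it. We show that every type with $p(t)>0$ pays at least $p(t)$ under one of the menus. Then the better menu earns at least $\Rc^*/2$.

Let $y(t)\ge-a$, and offer the upper menu. By \eqref{eq:middle}, type $t$ keeps his entry unless he strictly prefers to reverse some $x>a$. Such an entry costs $P(x)\ge P(a)\ge P(-a)$. In that case
\[
-tx+B(-x)-P(-a)\ge-(tx+B(x))-P(x)>u(t)\ge-ta+B(-a)-P(-a),
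\]
which forces $t<s(-a)$. Then $P'=\tau-s\le t-s<0$ on $(-a,y(t))$. So $p(t)\le P(-a)\le P(x)$, and he pays weakly more.

Let $y(t)<-a$, and offer the lower menu. For $\xi\in(y(t),-a)$ we have $t\le\tau(\xi)<s(\xi)\le s(-a)$. So $t\xi+B(\xi)$ decreases for $\xi\ge-a$. Reversing an entry $x$ of this menu therefore gives at most
\[
-tx+B(-x)-P(x)\le-ta+B(-a)-P(-a)\le u(t),
\]
and type $t$ keeps his entry.

For tightness, use the payoff of Proposition~\ref{prop:menu}. Let $t=2$ with probability $1-1/n$, and $t=-(n+1)$ otherwise. With binding recommendations, the seller can charge $1$ for ``active iff $q=1$'' and $n$ for ``active iff $q=-1$''. So $\Rc^*\ge2-1/n$.

In a feasible mechanism, let type $2$ be active with probabilities $\pi_\pm$ in states $\pm1$ and pay $p\ge0$. By \eqref{IR}, $p\le\pi_+-3\pi_-$. Reversing this entry gives the other type
\[
(n+2)\pi_+-n\pi_--2-p\ge(n+1)p-2 .
\]
Full information is worth $n$ to him, so he pays at most $n+2-(n+1)p$. Hence $\Rev^*\le1+2/n$, and the ratio $\Rev^*/\Rc^*$ tends to $1/2$. \qed

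\end{document}
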